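\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\conv}{conv}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Debating narratives: when like-biased senders reveal the truth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine when a public debate among senders who are all biased in the same direction can reveal the true narrative to a sophisticated receiver. Losses are quadratic, and every sequential protocol and every ambiguity rule is allowed. If the actions implied by narratives fill the real line, some debate is fully informative if and only if the largest bias is at least twice the smallest or there are three distinct biases. In the first case four messages suffice. With finitely many narratives, the same condition yields full revelation below a single coarse narrative at the top. In the uniform-quadratic model, it separates a receiver loss that is cubic in the biases from one that is linear.
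\end{abstract}

{\footnotesize{\it Keywords:} Narratives, cheap talk, multiple senders, debate, ambiguity}

\section{Introduction}

Decision makers who distrust one adviser's reading of the data usually ask for another. Often, however, everyone with the relevant knowledge leans the same way. Consider a monetary policymaker whose advisers all know what is driving the latest inflation figures and who all favor tighter policy than he does. Each would like to tell a more alarming story than the true one, and each would be glad to see the others do so. Can he learn anything by letting them argue?

Bauch and Foerster (2024, henceforth B\&F) show that a single adviser conveys only coarse narratives once her bias exceeds half the smallest distance between the actions that different narratives imply. They conjecture that competition helps the receiver, to an extent that depends on the protocol. The classical benchmark is discouraging. Krishna and Morgan (2001, henceforth K\&M) let two experts speak once each, in turn. With like biases, no monotonic equilibrium improves on consulting the less biased expert alone.

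We answer the question for all sequential protocols at once. Call a panel of like-biased senders \emph{diverse} if its largest bias is at least twice its smallest, or if it has three distinct biases. If the actions implied by narratives fill the real line, a fully informative debate exists if and only if the panel is diverse (Theorem~\ref{thm:full}). Thus biases $1$ and $2$ permit full revelation, and so do $1$, $1.01$ and $1.02$. Biases $1$ and $1.99$ do not, however long the senders talk. The theorem also covers discrete model spaces whose highest narrative stands apart from the others.

When the model space is bounded, some pooling at the top is in general unavoidable. We bound the extent of this pool for every ambiguity rule, and show that a diverse panel can reveal everything below it (Theorem~\ref{thm:finite}). In the uniform-quadratic model of K\&M, the best debate then has a loss that is cubic in the biases. For every other panel, the loss is bounded below by a linear term (Theorem~\ref{thm:uniform}).

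\bigskip\noindent
{\bfseries Related literature.} Schwartzstein and Sunderam (2021) formalize narratives as likelihood functions and study competing persuaders who face a na\"ive receiver. B\&F make the receiver strategic, in the tradition of Crawford and Sobel (1982). We use their ambiguity rules and their running example.

Most closely related is K\&M, who also show that an extended debate with rebuttal can be fully revealing when biases are \emph{opposed}. The format of claim, challenge and rebuttal in Proposition~\ref{prop:four} goes back to them and to Moore and Repullo (1988). Battaglini (2002), Ambrus and Takahashi (2008) and Kawai (2015) give conditions for full revelation when each sender speaks once, and Ambrus and Lu (2014) allow for noise. It is well known that like-biased senders who report \emph{simultaneously} can be made truthful by acting on the lowest report. Truth-telling is then weakly dominated, and the construction breaks down if senders hear each other. In our four-message debate, truth is the senders' unique subgame perfect outcome as soon as the ratio of biases exceeds two.

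Our general construction uses the unraveling logic of the centipede game (Rosenthal, 1981) and chains of preferences like those of Abreu and Sen (1990). Reducing implementation by backward induction to pairs of states is an idea from Herrero and Srivastava (1992), Srivastava and Trick (1996) and Horan (2012). We prove the version that we need. To our knowledge, the threshold at ratio two, the effect of a third bias and the bounds over all protocols are new, also for a Bayesian receiver.

Section~\ref{sec:model} sets up the game and Section~\ref{sec:analysis} contains the general results. Section~\ref{sec:example} applies them to the running example, Section~\ref{sec:uniform} compares debate with a single sender, and Section~\ref{sec:conclusion} concludes.

\section{Model and notation}\label{sec:model}

A receiver (he) and senders $1,\dots,n$ (each she) observe a history $h$, which we hold fixed. A \emph{model} or \emph{narrative} $m\in M$ is a likelihood function linking $h$ to a real state $\theta$. All senders know the true model, and the receiver does not. The \emph{type} of $m$ is $x(m)=\E[\theta\mid m,h]$. Let $X=x(M)$ and $A=\conv X$. The set $M$ may be infinite, and $X$ may be unbounded.

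\subsection{Payoffs}

If the receiver takes action $a$, he obtains $-(\theta-a)^2$ and sender $i$ obtains $-(\theta+b_i-a)^2$, where $0<b_1\le\dots\le b_n$. At type $x$, sender $i$ therefore ranks actions by their distance from her bliss point $x+b_i$. We write $d=b_n-b_1$.

\begin{definition}
The panel is \emph{diverse} if $b_n\ge 2b_1$ or if it contains at least three distinct biases.
\end{definition}

\subsection{Ambiguity rules}

A receiver who knows only that the true model lies in $\tilde M\neq\emptyset$ takes an action $a(\tilde M)$ in the closed convex hull of $x(\tilde M)$. For disjoint nonempty $M_1,M_2$ we assume \emph{hedging}:
\[
a(M_1\cup M_2)\in\conv\{a(M_1),a(M_2)\}.
\]
For finite $M$, every ambiguity rule of B\&F has these properties. Examples are the Bayesian, max-min, smooth and maximum likelihood (MLEU) rules.

\subsection{Equilibrium concept}

A \emph{debate} is a rooted tree without infinite paths. Each nonterminal node belongs to a sender, and its edges are her public, costless messages.\footnote{Restricting the messages at a node is harmless, since further messages can be treated as synonyms.} The leaves are the \emph{transcripts}. A strategy of the receiver labels each transcript with an action. Given the labels and a model, the senders play a game of perfect information. A \emph{solution} of this game is a pure subgame perfect equilibrium: at every node, the mover sends a message whose continuation outcome is best for her.

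An \emph{equilibrium} consists of labels in $A$ and a solution for each model, such that every transcript reached under a nonempty set $\tilde M$ of models is labeled $a(\tilde M)$. Off the path, the receiver may thus take any action that is optimal for some belief over narratives. If $X$ is an interval, a belief in a single narrative suffices.

We write $f(m)$ for the equilibrium action under $m$, and call the equilibrium \emph{fully informative} if $f(m)=x(m)$ for all $m$.

\subsection{Running example}

In the example of B\&F, $\theta$ is uniform on $[0,1]$ and $h\in\{0,1\}^K$ records which of $K$ indicators are inflationary. A model $m\subseteq\{1,\dots,K\}$ lists the indicators that equal $1$ with probability $\theta$. The others are fair coin flips. Hence
\[
x(m)=\frac{1+\sum_{k\in m}h_k}{\#m+2}.
\]

\section{Equilibrium analysis}\label{sec:analysis}

We first derive restrictions that no protocol can escape, and then construct debates. All proofs are in the appendix.

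\subsection{Necessary conditions}

With two biases, a form of single-sender incentive compatibility survives in every debate.

\begin{lemma}\label{lem:envy}
Suppose there are at most two distinct biases. Consider any equilibrium of any debate, and models $m',m$ with types $x'<x$. If $x-x'\ge d$ and $f(m)<x+b_1$, then
\[
|f(m')-x'-b_1|\le\max\{d,\ |f(m)-x'-b_1|\}.
\]
\end{lemma}

So sender 1 either comes within $d$ of her bliss point or does not envy the outcome of the higher model. Truth leaves her at distance $b_1$, and $b_1\le d$ is equivalent to $b_n\ge2b_1$. The second restriction applies to every panel.

\begin{lemma}\label{lem:top}
Suppose $X$ has a maximum. In any equilibrium of any debate there is a largest label $\bar a$, and $f(m)=\bar a$ whenever $x(m)>\bar a-2b_1$.
\end{lemma}

\subsection{Equilibria}

Let $b_n\ge 2b_1$ and $A=\R$. The following debate, shown with its labels, has at most four messages.
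\begin{enumerate}
\item Sender 1 claims that the type is $s\in\R$.
\item Sender $n$ either closes the debate with an action $s'\le s$, or raises a challenge of size $\gamma>0$. Put $\eta=\min\{\gamma,b_n-2b_1\}/4$.
\item After a challenge, sender 1 either retreats to the action $c=s+2b_1-b_n-\gamma+3\eta$ or insists.
\item If she insists, sender $n$ chooses between $y=s+b_n-\gamma$ and $v=s+b_n+\gamma-2\eta$.
\end{enumerate}

\begin{proposition}\label{prop:four}
With these labels, the debate has a fully informative equilibrium. If $b_n>2b_1$, every solution at every type $x$ has outcome $x$.
\end{proposition}

A challenge to a true claim ends in a retreat, which hurts the challenger. After a false claim, a well-chosen challenge takes sender $n$ close to her bliss point. Sender 1 likes this no better than the truth. Exaggeration is thus deterred by the threat of greater exaggeration.

If all biases are close, the threat must be applied in small steps. For each type we build a ladder of actions that starts at the truth, zigzags around sender 1's bliss point and ends there. The senders take turns naming a type, and the outcome depends on the round in which the true type is first named. Each sender prefers naming it now to having her rival name it next, so it is named at once.

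The difficulty is to make these outcomes credible, since the receiver cannot verify which of the named types is true. The proof reduces this problem to pairs of types. A sender with an intermediate bias then provides the outcomes that Lemma~\ref{lem:envy} rules out for two biases.

\begin{proposition}\label{prop:build}
Let $d>0$. Suppose the panel is diverse, or no two types are at a distance in $[d,2b_1)$. Let $\bar a\in A$ and $T=\{m\mid x(m)>\bar a-2b_n\}$ satisfy $a(T)=\bar a$. If $X$ is unbounded above, $\bar a=\infty$ and $T=\emptyset$ are also allowed. Then some debate has an equilibrium with $f(m)=\bar a$ on $T$ and $f(m)=x(m)$ outside $T$.
\end{proposition}

Together with Lemma~\ref{lem:envy}, this gives our main result.

\begin{theorem}\label{thm:full}
Suppose that $X$ is unbounded above, or that it has a maximum which exceeds every other type by at least $2b_n$. Under any ambiguity rule, some debate has a fully informative equilibrium if and only if
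\begin{enumerate}[(i)]
\item the panel is diverse, or
\item no two distinct types are at a distance in $[b_n-b_1,\,2b_1)$.
\end{enumerate}
In particular, if $X=\R$, full revelation is possible if and only if the panel is diverse.
\end{theorem}

For a single sender, (ii) is the condition of B\&F that the bias be at most half the smallest gap between types. For a diverse panel, only the gap at the top matters. Some condition on that gap is needed: by Lemma~\ref{lem:top}, it must be at least $2b_1$.

\begin{remark}
Proposition~\ref{prop:four} and its proof extend to $b_1\le0<b_n$ with $\eta=\min\{\gamma,b_n\}/4$, since a false claim then leads to an action above $x$. By symmetry, this settles the case $X=\R$ for biases of any sign. Full revelation is impossible exactly when the biases take a single nonzero value, or two values of the same sign whose ratio lies strictly between $1$ and $2$.
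\end{remark}

\subsection{Informativeness}

We now drop the condition on the top gap and let $M$ be finite. For $b>0$ define $\Phi_b\colon A\to A$ by
\[
\Phi_b(y)=a(\{m\mid x(m)>y-2b\}).
\]
Raising $y$ removes the lowest types, so $\Phi_b$ is nondecreasing by hedging. By Tarski's theorem it has the greatest fixed point $a^*(b)=\sup\{y\in A\mid\Phi_b(y)\ge y\}$. Put $t(b)=a^*(b)-2b$.

\begin{theorem}\label{thm:finite}
Let $M$ be finite and fix any ambiguity rule.
\begin{enumerate}[(i)]
\item For any panel, every equilibrium of every debate induces the same action under all models with $x(m)>t(b_1)$.
\item For a diverse panel, some debate has an equilibrium that reveals every type $x\le t(b_n)$ and pools the remaining models.
\end{enumerate}
\end{theorem}

If no type lies in $(t(b_n),t(b_1)]$, the equilibrium in (ii) is therefore weakly more informative than every equilibrium of every debate. The ambiguity rule matters only through the cutoff $t$.

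\section{Analysis of the running example}\label{sec:example}

B\&F show that the histories $(0,\dots,0)$ and $(1,\dots,1)$ are the hardest ones for a single sender to explain. At both, full revelation requires a bias of at most $\frac{1}{2(K+1)(K+2)}$. Debate treats them very differently.

At $h=(0,\dots,0)$, the types are $\frac1{k+2}$ for $k=0,\dots,K$, and the top gap is $\frac16$. By Theorem~\ref{thm:full}, a diverse panel with $b_n\le\frac1{12}$ reveals the true type for every $K$ and every ambiguity rule. The tolerable bias no longer vanishes as data accumulate.

At $h=(1,\dots,1)$, the types are $\frac{k+1}{k+2}$, and the top gap is the smallest one. By Lemma~\ref{lem:top}, no panel improves on the single-sender threshold for full revelation. Under MLEU with $K\ge2$, however, the highest type fits best, so $a^*(b)=\frac{K+1}{K+2}$. A diverse panel then reveals every type that is at least $2b_n$ below the highest.

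\section{Comparison with a single sender}\label{sec:uniform}

Let $M=X=[0,1]$ with $x(m)=m$, and let the receiver be Bayesian with a uniform prior. This is the uniform-quadratic model of Crawford and Sobel and of K\&M. Here the receiver's equilibrium condition is Bayes' rule. For the lower bounds we use only its consequence that $f$ is measurable and $\E[x\mid f(x)]=f(x)$ almost surely. Let $L^*$ be the infimum of $\E[(f(x)-x)^2]$ over all debates and equilibria.

\begin{theorem}\label{thm:uniform}
Let $b_n\le\frac14$.
\begin{enumerate}[(i)]
\item If the panel is diverse, then $\frac{16}{3}b_1^3\le L^*\le\frac{16}{3}b_n^3$. The lower bound holds for every panel.
\item If the panel is not diverse, then $L^*\ge(2b_1-b_n)/48$.
\end{enumerate}
\end{theorem}

Sender 1 alone achieves a loss of $(1+o(1))b_1/3$ as $b_1\to0$. If all biases are scaled by $\varepsilon\to0$, then $L^*$ is thus of exact order $\varepsilon^3$ for a diverse panel and of exact order $\varepsilon$ for any other. Part (ii) covers non-monotonic equilibria and debates of any length.

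For small biases, a diverse panel also beats the standard remedies for a single sender. Optimal mediation has loss $b_1(1-b_1)/3$ (Goltsman et al., 2009), and delegation has loss $b_1^2$ (Dessein, 2002). As three distinct biases approach a common value $b$, the bounds in (i) meet at $\frac{16}3b^3$.

\section{Conclusion}\label{sec:conclusion}

A sophisticated receiver does not need advisers on both sides of an issue. On the real line, he can learn the true narrative from advisers on one side exactly when one is at least twice as biased as another or there are three distinct biases.

\paragraph{Modeling assumptions.} The senders share their information, and strategies are pure. The constructions choose off-path beliefs freely, as perfect Bayesian equilibrium permits. We do not claim Kreps--Wilson consistency. Uniqueness in Proposition~\ref{prop:four} concerns the senders' play given the receiver's strategy, and babbling remains an equilibrium. The debates in Proposition~\ref{prop:build} can be long and rely on the resolution of ties.

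\paragraph{Outlook.} Public randomization, asymmetric losses and noisy information may move the threshold. It also remains open how short a revealing debate among three nearly identical senders can be.

\appendix
\section{Proofs}

Throughout, $b=b_1$. A sender with bliss point $y$ weakly prefers $u$ to $z$ unless $z$ lies strictly between $u$ and $2y-u$.

For a \emph{low} type $x'$ and a \emph{high} type $x>x'$, write $p=x'+b$, $q=x+b$ and $\Delta=q-p$. Sender $i$ has \emph{offset} $e=b_i-b\in[0,d]$, and her bliss points are $p+e$ and $q+e$. A pair $(u,v)$ lists an outcome at the low type and one at the high type.

We often use the following \emph{mirror symmetry}. Negate all actions, exchange the two types, and replace each offset $e$ by $d-e$. This sends $(u,v)$ to $(-v,-u)$ and $(p,q)$ to $(-q-d,-p-d)$, and it preserves all preferences.

\begin{proof}[Proof of Lemma~\ref{lem:envy}]
Define two sets of pairs, which are mirror images of each other:
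\begin{align*}
Z_1&=\{(u,v)\mid v<q,\ |u-p|>\max\{d,|v-p|\}\},\\
Z_2&=\{(u,v)\mid u>p+d,\ |v-q-d|>\max\{d,|u-q-d|\}\}.
\end{align*}
The solutions at $m'$ and $m$ attach a pair of continuation outcomes to each node. We show that no node has its pair in $Z=Z_1\cup Z_2$. At the root, this is the claim.

Suppose otherwise. As there is no infinite path, some node has its pair $(u,v)$ in $Z$ while none of its children does. It is not a leaf, because $Z$ contains no pair $(u,u)$. By symmetry, assume $(u,v)\in Z_1$. The child chosen at the low type has a pair $(u,v')$, and the child chosen at the high type has a pair $(u',v)$. The mover weakly prefers $u$ to $u'$ at the low type, and $v$ to $v'$ at the high type.

Since $(u',v)\notin Z_1$, we have $|u'-p|<|u-p|$. So the mover has offset $d>0$, and $|u-p-d|\le|u'-p-d|$. These two inequalities give $u>u'$ and $2p<u+u'\le2p+2d$. In particular $u>p$, so $(u,v)\in Z_1$ yields $u>p+d$ and $u>v$.

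If $u+v<2q+2d$, then
\[
|v'-q-d|\ge q+d-v>\max\{d,|u-q-d|\},
\]
so $(u,v')\in Z_2$, a contradiction. If $u+v\ge2q+2d$, then $u'\le2p+2d-u\le v-2\Delta$. Using $v<q$ and $\Delta\ge d$, we get
\[
p-u'\ge p-v+2\Delta>\max\{\Delta,|v-p|\}\ge\max\{d,|v-p|\}.
\]
So $(u',v)\in Z_1$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:top}]
At any type with $x+b\ge\max X$, all senders prefer higher labels. Backward induction along the path to any leaf shows that the outcome is at least that leaf's label. Hence there is a largest label $\bar a$, and it is played at all such types.

Now fix any model, with type $x$, and put $\ell=\min\{\bar a,\,2x+2b-\bar a\}$. If $u<\ell\le u'\le\bar a$, then $(u+u')/2<x+b$, so every sender strictly prefers $u'$ to $u$. Backward induction along the path to a leaf labeled $\bar a$ therefore gives $f(m)\ge\ell$.

Let $x^*$ be the supremum of the types of models with $f(m)<\bar a$, and suppose $x^*>\bar a-2b$. Such a model with type $x$ close to $x^*$ has $f(m)\ge2x+2b-\bar a>x^*$. But all models that induce this action have types at most $x^*$. This contradicts the receiver's equilibrium condition.
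\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:four}]
Let $x$ be the true type and $\xi=x-s$. We have $c\le s$ and $c<y<v$. Comparing bliss points with midpoints shows the following. Sender $n$ strictly prefers $v$ to $y$ if and only if $\xi>-\eta$. Sender 1 strictly prefers $c$ to $y$ if and only if $\xi<-\gamma+\frac32\eta$, and $c$ to $v$ if and only if $\xi<\frac12\eta$. A challenge therefore ends in
\[
y\ \text{ if }-\gamma+\tfrac32\eta\le\xi<-\eta,\qquad v\ \text{ if }\xi>\tfrac12\eta,\qquad c\ \text{ otherwise}.
\]
At the three boundary values of $\xi$ we resolve ties as displayed. Elsewhere the outcome is forced.

If $\xi=0$, every challenge ends in $c\le s$, so sender $n$ closes with $s=x$.

If $\xi>0$, she picks $\gamma$ with $\gamma-2\eta=\xi$. Then $\xi\ge\gamma/2>\eta/2$, and she obtains her bliss point $v=x+b_n$.

If $\xi<0$, let $\gamma^*$ solve $\gamma-\frac32\eta=-\xi$, and let $\eta^*$ be the corresponding value of $\eta$. Then $\xi<-\eta^*$, and this challenge yields
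\[
y^*=x+b_n-\tfrac32\eta^*\in[x+2b,\,x+b_n].
\]
Any other challenge yields a lower $y$ or an action $c\le s$. So her best reply exists: it is either $\gamma^*$ or closing with $\min\{s,x+b_n\}$. The outcome lies in $[y^*,x+b_n]$.

Every false claim thus leads to an action of at least $x+2b$, which sender 1 does not prefer to $x$. Claiming $x$ is optimal, and the resulting transcript identifies the type.

Finally let $b_n>2b$, so that $\eta>0$ and $y^*>x+2b$. The analysis of $\xi\ge0$ then uses no ties. For $\xi<0$, a challenge slightly larger than $\gamma^*$ forces an action in $(x+2b,x+b_n)$. In any solution sender $n$ does at least as well, so the outcome exceeds $x+2b$. False claims are therefore strictly worse for sender 1.
\end{proof}

For Proposition~\ref{prop:build}, say that a labeled debate \emph{realizes} a function on a set of types if, at each of these types, some solution has the prescribed outcome. If a sender chooses between two labeled debates, the result realizes any function that selects, type by type, an outcome she weakly prefers among the two. To \emph{offer} her an action $c$ is to let her choose between a given debate and a leaf labeled $c$. A finite debate has a solution at every type.

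Fix two types, let $d>0$, and take bounds $\alpha\le p$ and $\beta\ge q+d$. Let $P$ be the set of pairs realized by finite debates with labels in $[\alpha,\beta]$. It contains $(c,c)$ for all $c\in[\alpha,\beta]$. Put
\[
\lambda=\max\{\alpha,\,2q+2d-\beta\},\qquad\mu=\min\{\beta,\,2p-\alpha\}.
\]
Call \emph{row} $u\in[\alpha,\mu]$ \emph{open} if $(u,z)\in P$ for some $z\le\lambda$. Call \emph{column} $v\in[\lambda,\beta]$ \emph{open} if $(z,v)\in P$ for some $z\ge\mu$. Mirror symmetry exchanges rows and columns.

\begin{lemma}\label{lem:pairs}
\leavevmode
\begin{enumerate}[(i)]
\item All rows $u\le p+d$ and all columns $v\ge q$ are open.
\item If $\Delta<d$, or if there are three distinct biases, all rows are open.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show, for $u\in[\alpha,\mu]$:
\begin{equation}\label{eq:push}
\text{if }(u,w)\in P\text{ and }w\le\min\{u,\,2p+2d-u\},\text{ then row }u\text{ is open.}
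\end{equation}
Assume $w>\lambda$, as otherwise we are done. Offer sender $n$ the action $r=2q+2d-w\in(q,\beta)$. At the high type she is indifferent between $w$ and $r$. At the low type she keeps $u$, since $r\ge\max\{u,2p+2d-u\}$. So $(u,r)\in P$.

Next offer sender 1 the action $w'=\max\{\alpha,w-2d\}$. At the high type she takes it, since $2q-r\le w'\le q$. At the low type she keeps $u$, since $w'\le\min\{u,2p-u\}$. So $(u,w')\in P$. Repeating this finitely often proves \eqref{eq:push}. Taking $w=u$ gives (i) for rows, and symmetry gives it for columns.

\emph{The case $\Delta<d$.} Rows $u\le\lambda$ and columns $v\ge\mu$ are open trivially. Let $\max\{p+d,\lambda\}<u\le\mu$, and put $v=\max\{2p+2d-u,\lambda\}<u$. We claim that row $u$ is open if column $v$ is.

Take $(z,v)\in P$ with $z\ge\mu$, and offer sender 1 the action $u$. At the low type she takes it, since $p<u\le z$. At the high type she keeps $v$, since $v<u$ and $u+v\ge2p+2d>2q$. So $(u,v)\in P$. Either $v=\lambda$ or \eqref{eq:push} applies, which proves the claim.

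By symmetry, a column $v<\min\{q,\mu\}$ is open if row $u'=\min\{2q-v,\mu\}$ is open. For the $v$ above, $u'\le u-2(d-\Delta)$. After finitely many such reductions we reach a row or column already known to be open.

\emph{The case $\Delta\ge d$ with three distinct biases.} Let sender $j$ have offset $e\in(0,d)$. It suffices to show that $(u,v)\in P$ whenever $\lambda\le v\le u\le\mu$. We use induction on
\[
\left\lceil\frac{u-v}{2\min\{e,d-e\}}\right\rceil,
\]
the case $u=v$ being trivial. Put $u'=\min\{v,\,2p+2e-u\}\ge\alpha$. We claim $(u',v)\in P$. This is clear if $u'=v$. Otherwise $u'<v$, and their midpoint is $p+e-(u-v)/2$.
\begin{itemize}
\item If $u-v\le2e$, the midpoint lies in $[p,q]$. Letting sender 1 choose between the leaves $u'$ and $v$ realizes $(u',v)$.
\item If $u-v>2e$, then $(u-2e,v)\in P$ by induction. Offer sender 1 the action $u'$. At the low type she is indifferent, since $u-2e=2p-u'$. At the high type she keeps $v$, since the midpoint is below $q$.
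\end{itemize}
By symmetry, $(u,v')\in P$ for $v'=\max\{u,\,2q+2e-v\}$. Let sender $j$ choose between the debates that realize $(u,v')$ and $(u',v)$. She weakly prefers $u$ to $u'$ at the low type, and $v$ to $v'$ at the high type. Hence $(u,v)\in P$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:build}]
Models of the same type will behave identically, so we work with types. All labels will lie in $A$ and be at most $\bar a$.

\emph{Step 1: Ladders.} Fix an integer $J\ge b/(2d)$. We define \emph{left rungs} $L_j(x)$ and \emph{right rungs} $R_j(x)$ for $0\le j\le J$. Call $x$ \emph{flat} if $x+b\ge\bar a-2d$. All rungs of a flat type equal $\min\{x+b,\bar a\}$. For any other type, let
\[
L_j(x)=\min\bigl\{\max\{x,\,2x+2b_n-\bar a\}+2jd,\ x+b\bigr\},\qquad R_j(x)=2(x+b)-L_j(x).
\]
For a non-flat type, $L_j\le x+b\le R_j$, and every rung $w$ satisfies
\begin{equation}\label{eq:window}
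x\le w\le x+2b\qquad\text{and}\qquad2x+2b_n-\bar a\le w\le\bar a-2d.
\end{equation}
List the rungs as $w_1,\dots,w_N=L_0,R_0,L_1,\dots,R_{J-1},L_J$, where $N=2J+1$. The \emph{owner} of a left rung is sender 1, and the owner of a right rung is sender $n$.

Sender 1 is indifferent between $L_j$ and $R_j$. Sender $n$ weakly prefers $R_j$ to $L_{j+1}$. For flat types this is trivial, and for the others it holds because $L_{j+1}\le R_j$ and $L_{j+1}\le L_j+2d=2(x+b_n)-R_j$. Moreover, $L_J=\min\{x+b,\bar a\}$. So at every type:
\begin{equation}\label{eq:ladder}
\begin{gathered}
\text{the owner of }w_k\text{ weakly prefers it to }w_{k+1}\text{ for }k<N,\\
\text{and the owner of }w_N\text{ weakly prefers it to every label.}
\end{gathered}
\end{equation}

\emph{Step 2: Two types.} Give one type a left rung and another type a right rung. We claim that some finite debate realizes the right rung at its type and, at the other type, an action that sender $n$ does not strictly prefer to the left rung.

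Let $u$ be the rung of the low type $x'$, and $v$ the rung of the high type $x$. If $x$ is not flat, neither is $x'$, and we use Lemma~\ref{lem:pairs} with $\alpha=x'$ and $\beta=\bar a$. If $\bar a=\infty$, we take $\beta=x+2b_n$ instead. In either case \eqref{eq:window} holds for both types with $\beta$ in place of $\bar a$. Hence $u\in[\alpha,\mu]$ and $v\in[\lambda,\beta]$.

Suppose first that $u$ is the left rung. If $x$ is flat, let sender 1 choose between the leaves $u$ and $v$. At the high type, $v$ is her favorite label. At the low type she weakly prefers $u$: either $x'$ is flat and $u$ is her favorite, or $v\ge\bar a-2d\ge2p-u\ge u$. This realizes $(u,v)$.

If $x$ is not flat, then $v\ge q$, so $(z,v)\in P$ for some $z\ge\mu$. If $\mu=\beta$, then $z=\beta$, and at the low type sender $n$ weakly prefers $u$ to $\beta$ by \eqref{eq:window}. Otherwise $z\ge x'+2b$, and we offer sender 1 the action $x'$. She takes it at the low type. She keeps $v$ at the high type, since $x'<x\le v\le x+2b$. This realizes $(x',v)$ with $x'\le u\le p$, as required.

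Suppose now that $u$ is the right rung. Since $v\le q$, it suffices to realize $(u,z)$ for some $z\le v$. If $u\le v$, a single leaf does so. This covers the case of flat $x$ and, by \eqref{eq:window}, the case $\Delta\ge2b$. Otherwise it suffices that row $u$ is open, because $\lambda\le v$. If $b_n\ge2b$, then $u\le p+b\le p+d$, and Lemma~\ref{lem:pairs}(i) applies. If there are three distinct biases, Lemma~\ref{lem:pairs}(ii) applies. In the remaining case, no distance between types lies in $[d,2b)$. So $\Delta<d$, and Lemma~\ref{lem:pairs}(ii) applies again.

\emph{Step 3: Finitely many types.} A \emph{configuration} $\varphi$ assigns a rung $w_{k(x)}(x)$ to each type in a finite set. We show that every configuration is realized by a finite debate, by induction on $\sum_x(N+1-k(x))$. Let $\varphi^x$ be obtained by raising $k(x)$ by one, or by deleting $x$ if $k(x)=N$. With at most one type, a single leaf suffices.

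Suppose the rungs of two types $x\neq x'$ have the same owner. Let her choose between debates that realize $\varphi^x$ and $\varphi^{x'}$. At $x$, the second debate gives $\varphi(x)$, and by \eqref{eq:ladder} she weakly prefers this to what the first gives. The same holds at $x'$ with the roles reversed. At all other types of the configuration, both debates agree with $\varphi$. So $\varphi$ is realized.

Otherwise there are exactly two types, $x$ with a right rung and $x'$ with a left rung. Let sender $n$ choose between the debate from Step 2 and a debate that realizes $\varphi^x$. At $x$ she takes the first, by \eqref{eq:ladder}. At $x'$ she takes the second, by Step 2. So $\varphi$ is again realized.

\emph{Step 4: All types.} In rounds $k=1,\dots,N$, the owner of the $k$-th rung names a type. Each named type $x$ is assigned $w_k(x)$, where $k$ is the first round in which it was named. A finite debate realizing this configuration is then played.

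Let $x$ be the true type. Once it has been named, the outcome is fixed and later naming is irrelevant. Suppose it has not been named before round $k$. Naming it yields $w_k(x)$. By backward induction, any other message yields $w_{k+1}(x)$ if $k<N$, and some label if $k=N$. By \eqref{eq:ladder}, naming $x$ is optimal. This naming game therefore realizes $L_0$ on all of $X$, with a solution whose first message is the true type.

\emph{Step 5: The top pool.} A type $x\le\bar a-2b_n$ is not flat and has $L_0(x)=x$. If $\bar a=\infty$, we are done. Otherwise, let sender $n$ first choose between a leaf labeled $\bar a$ and the naming game. At types $x\le\bar a-2b_n$, she weakly prefers $x$ to $\bar a$ and enters the game. At all other types, $L_0(x)\le\min\{\bar a,\,2x+2b_n-\bar a\}$, so she takes $\bar a$.

That leaf is reached exactly on $T$, and $a(T)=\bar a$. Every other transcript on the path is reached by a single type and is labeled with it. We thus have an equilibrium.
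\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
Suppose (i) and (ii) fail. Then there are at most two distinct biases, $d<b$, and there are types $x'<x$ with $d\le\Delta<2b$. In a fully informative equilibrium, Lemma~\ref{lem:envy} would give $b\le\max\{d,|\Delta-b|\}$, which is false.

Conversely, suppose (i) or (ii) holds. If $d>0$, apply Proposition~\ref{prop:build} with $\bar a=\sup X$. Then $T$ is empty or consists of the models of type $\bar a$, so the equilibrium is fully informative. If $d=0$, then (ii) holds, so distinct types are at least $2b$ apart. Sender 1 then reports the type truthfully in a single message.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
(i) Let $\bar a$ be the largest label and $S=\{m\mid f(m)=\bar a\}$. By hedging, $a(S)=\bar a$. By Lemma~\ref{lem:top}, $S$ contains $T_1=\{m\mid x(m)>\bar a-2b_1\}$. If $S\setminus T_1$ is nonempty, then $a(S\setminus T_1)<\bar a$. In either case hedging gives $\Phi_{b_1}(\bar a)=a(T_1)\ge\bar a$. Hence $\bar a\le a^*(b_1)$, and $T_1$ contains every model with $x(m)>t(b_1)$.

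(ii) Apply Proposition~\ref{prop:build} with $\bar a=a^*(b_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
For the upper bound in (i), apply the construction of Proposition~\ref{prop:build} with $\bar a=1-2b_n$. The pool $(1-4b_n,1]$ has mean $\bar a$, and all other types are revealed. The loss is $(4b_n)^3/12=\frac{16}3b_n^3$.

For the lower bounds, fix an equilibrium. Since $\E[x\mid f]=f$, we can discard a null set of types so that every action in the set $Y$ of remaining outcomes is played by some remaining type at least as large as that action. From now on we consider only remaining types. By the proof of Lemma~\ref{lem:top}, all types above $1-b$ and all types above $\bar a-2b$ play $\bar a=\max Y$.

If $\bar a<2b$, all types play $\bar a=\frac12$, contradicting $b\le\frac14$. So $\bar a\ge2b$. The types that play $\bar a$ have mean $\bar a$ and include those in $(\bar a-2b,1]$. Hence $1-\bar a\ge2b$, and the loss is at least
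\[
\int_{\bar a-2b}^{\bar a+2b}(x-\bar a)^2\,dx=\tfrac{16}3b^3.
\]
This proves (i).

For (ii), let $\delta=b-d=2b_1-b_n>0$. We show that $Y$ has gaps whose lengths grow at least linearly. Start with $a_0=\inf Y$. Given $a_k<\bar a$, define
\begin{gather*}
x_k=\lim_{\varepsilon\downarrow0}\ \sup\{x\mid f(x)\le a_k+\varepsilon\},\qquad e_k=x_k-a_k,\\
h_k=x_k+d,\qquad r_k=x_k+2b+e_k.
\end{gather*}
Each $a_k$ will be an infimum of points of $Y$, so $e_k\ge0$. Also $x_k\le1-b$, so $h_k<1$.

\emph{Step 1: $Y\cap(h_k,r_k)=\emptyset$, and every type $x>h_k$ has $f(x)\ge r_k$.} Take types $z_j\to x_k$ with $\limsup_jf(z_j)\le a_k$. Let $x>h_k$ satisfy $f(x)\le x$. Since $x>x_k$, we have $f(x)>a_k$. For large $j$,
\[
x-z_j>d,\qquad f(z_j)<f(x),\qquad z_j+b-f(z_j)>d.
\]
Lemma~\ref{lem:envy} then gives $f(x)\ge2z_j+2b-f(z_j)$, and in the limit $f(x)\ge r_k$. Every action in $Y$ above $h_k$ is played by such a type, so it is at least $r_k$. This also covers the types $x>h_k$ with $f(x)>x$.

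Define $a_{k+1}=\inf\{a\in Y\mid a>h_k\}\ge r_k$ and $W_k=a_{k+1}-h_k$. Then
\begin{equation}\label{eq:gap}
W_k\ge e_k+2b-d\ge e_k+d+2\delta,
\end{equation}
and every type above $h_k$ plays at least $a_{k+1}$. As $a_{k+1}\ge a_k+2b$, the recursion ends with $a_I=\bar a$ for some $I\ge0$.

\emph{Step 2: $e_{k+1}\ge W_k-d$ if $k+1<I$.} Write $a=a_{k+1}$, $e=e_{k+1}$ and $C=\{x\mid a\le f(x)\le h_{k+1}\}$. By Step 1 for $k+1$, the set $C$ is nonempty and $c=\sup C\le a+e+d$. Every action played in $C$ is at most $c$, so $c\ge a$.

Let $z$ be a type in $(h_k,c-d)$. Choose $x\in C$ so close to $c$ that $x-z>d$ and $f(x)<x+b$. Lemma~\ref{lem:envy} gives
\[
f(z)\le\max\{z+b+d,\ f(x),\ 2z+2b-f(x)\}.
\]
Using $z<c-d\le a+e$, $a\le f(x)\le c$ and $d<b$, each term is less than $a+2e+2b=r_{k+1}$. By Step 1, $f(z)\le h_{k+1}$. Since also $f(z)\ge a$, we have $z\in C$.

So $C\subseteq[0,c]$, and $C$ contains almost all of $(h_k,c-d)$. Put $F=c-a$ and recall that $W_k>d$. The receiver's condition gives
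\[
0=\int_C(x-f(x))\,dx\le\int_C(x-a)\,dx\le\tfrac12F^2-\tfrac12\bigl(W_k^2-\max\{d-F,0\}^2\bigr).
\]
If $F\le d$, this implies $W_k^2\le F^2+(d-F)^2\le d^2$, which is false. Hence $F>d$, and $W_k\le F\le e+d$.

\emph{Step 3: The loss.} By Step 2 and \eqref{eq:gap}, $W_k\ge2(k+1)\delta$ for all $k<I$. So $S=\sum_{k<I}W_k\ge I^2\delta$. By \eqref{eq:gap} again,
\[
\bar a-a_0=\sum_{k<I}(e_k+d+W_k)\le2S.
\]
Integrating over the disjoint intervals $[0,a_0)$, $(h_k,a_{k+1})$ and $(\bar a,1]$ gives
\[
\E[(f(x)-x)^2]\ge\tfrac13\Bigl(a_0^3+\sum_{k<I}W_k^3+(1-\bar a)^3\Bigr).
\]
If $S\ge\frac14$, convexity yields $\sum_kW_k^3\ge S^3/I^2\ge S^2\delta\ge\delta/16$, so the loss is at least $\delta/48$. If $S<\frac14$, then $a_0+(1-\bar a)>\frac12$, so the loss is at least $\frac1{96}\ge\delta/48$.
\end{proof}

\end{document}
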